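\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\title{Division algebras with a subfield of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated domain of finite Gelfand--Kirillov dimension over a field $k$, let $D$ be its quotient division algebra, and let $Z$ be the centre of $D$. Bell proved Small's conjecture that $\GK(K)\le \GK(A)-1$ for all commutative subalgebras $K$ of $D$ when $A$ is not PI. We sharpen this bound and describe the case of equality. We show that $\GK(K)\le\GK(A)-3/2$ unless either $\GK(K)\le\trdeg_k(Z)+1$, or a matrix ring over $D$ is a finite extension of a skew field $L(t;\sigma)$ or $L(t;\partial)$ with $L$ commutative. If $\GK(A)$ is an integer, the bound becomes $\GK(A)-2$. The field $k$ is arbitrary, and no grading or chain condition is assumed.
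\end{abstract}
\maketitle

\section{Introduction}

One way to measure how far a division algebra is from being commutative is to compare its size with the size of its subfields. For the division algebras of noncommutative algebraic geometry, size is measured by growth. If $A$ is a $k$-algebra generated by a finite-dimensional subspace $V$ containing $1$, its \emph{Gelfand--Kirillov dimension} is
\[ \GK(A)\ =\ \limsup_{n\to\infty}\frac{\log\dim V^n}{\log n}. \]
A domain $A$ of finite GK dimension is a left and right Ore domain \cite{KL}, so it has a quotient division algebra $D$. We write $Z$ for the centre of $D$.

Let $K$ be a commutative subalgebra of $D$. Zhang \cite[Corollary 0.8]{Z} proved that $\GK(K)\le\GK(A)$. When $A$ satisfies no polynomial identity, Smith and Zhang \cite{SZ} showed that $\trdeg_k(Z)\le \GK(A)-2$, and Bell \cite[Theorem 1.1]{Bell2}, after treating GK dimension less than three in \cite{Bell1}, proved Small's conjecture that
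\begin{equation}\label{eq: small}
\GK(K)\ \le\ \GK(A)-1.
\end{equation}
For certain simple algebras, Bavula \cite{Bav} has given other bounds in terms of filter dimension. As far as we know, \eqref{eq: small} is the best bound that has been proved for general domains.

There are two evident ways to attain equality in \eqref{eq: small} with $\GK(A)=d$.
\begin{enumerate}
\item Adjoin $d-2$ central variables to a domain of GK dimension two, and let $K$ be generated by these variables and one transcendental element of that domain.
\item Take a skew polynomial ring over a commutative ring. For instance, let $K=k[x_1,\ldots,x_{d-1}]$ and adjoin $t$ with $tx_i=q_ix_it$. Here $Z=k$ if the $q_i\in k^*$ are multiplicatively independent.
\end{enumerate}
We show that every case of equality resembles one of these. Call $D$ \emph{ruled over} a field $L$ if a matrix ring over $D$ is a finite extension of a skew field $L(t;\sigma)$ or $L(t;\partial)$; see Definition \ref{def: ruled}.

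\begin{thm}\label{thm: main}
Let $k$ be a field, let $A$ be a finitely generated $k$-algebra that is a domain of finite GK dimension, and let $D$ be its quotient division algebra, with centre $Z$. For each commutative subalgebra $K$ of $D$, at least one of the following holds:
\begin{enumerate}
\item $\GK(K)\le\GK(A)-3/2$;
\item $\GK(K)\le\trdeg_k(Z)+1$;
\item $D$ is ruled over a field $L$ with $\trdeg_k(L)=\GK(K)$.
\end{enumerate}
\end{thm}

The GK dimension of a commutative algebra is an integer when it is finite. Together with \eqref{eq: small} and the Smith--Zhang bound, the theorem therefore gives the following.

\begin{cor}\label{cor: main}
Suppose in addition that $A$ satisfies no polynomial identity and that $d=\GK(A)$ is an integer. Then $\GK(K)\le d-2$ for every commutative subalgebra $K$ of $D$, unless $\trdeg_k(Z)=d-2$ or $D$ is ruled over a field of transcendence degree $d-1$.
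\end{cor}

For example, if $\GK(A)=3$ and $Z=k$, then a single pair of commuting algebraically independent elements forces $D$ to be ruled. Graded subalgebras of $L[t^{\pm1};\sigma]$ of GK dimension $\trdeg_k(L)+1$ were studied by Bell and Rogalski \cite{BR}. There the element $t$ is part of the data, while here the problem is to find it.

As in \cite{Bell1,Bell2}, we play left multiplication against right multiplication. The other tools we borrow are Petridis's proof of Pl\"unnecke's inequality \cite{P}, which Lecouvey \cite{Le} carried over to vector spaces; Harder--Narasimhan filtrations \cite{HN}; the averaging argument of Coulhon and Saloff-Coste \cite{CS}; and the theorems of Gromov \cite{Gro} and Losert \cite{Lo} on groups of polynomial growth.

The paper is organized as follows. Section \ref{sec: def} contains definitions. Section \ref{sec: prop} develops the properties of what we call tight subspaces, and includes a short proof of \eqref{eq: small}. In Section \ref{sec: estimates} we show that when (1) and (2) fail, $D$ contains almost invariant finite-dimensional bimodules over a large subfield. In Section \ref{sec: group} we use these bimodules to construct $t$ and prove Theorem \ref{thm: main}.

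\section{Definitions}\label{sec: def}

A \emph{subframe} of a $k$-algebra is a finite-dimensional subspace containing $1$. Throughout, $A$, $D$ and $Z$ are as in Theorem \ref{thm: main}, and $V$ is a subframe generating $A$. The product of two subspaces is the span of the products of their elements. We write $\dim$ for dimension over $k$ and $\dim_E$ for left dimension over $E$. Subfields contain $k$ and homomorphisms are $k$-linear unless we say otherwise.

\begin{defn}\label{def: ruled}
Let $L$ be a finitely generated field extension of $Z$. A \emph{simple Ore extension} of $L$ is either a ring $L[t^{\pm1};\sigma]$, with $\sigma$ a $Z$-automorphism of infinite order, or, in characteristic zero, a ring $L[t;\partial]$, with $\partial$ a nonzero $Z$-derivation. These are simple noetherian domains, and their quotient division algebras are written $L(t;\sigma)$ and $L(t;\partial)$. We say that $D$ is \emph{ruled over} $L$ if such a division algebra $\Delta$ embeds as a $Z$-algebra in some $M_m(D)$, with $M_m(D)$ finite-dimensional over $\Delta$ on both sides.
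\end{defn}

\begin{defn}
Let $S$ be a subframe of a $k$-algebra $R$, let $M$ be a left $R$-module, and let $\eps>0$. A finite-dimensional $k$-subspace $X$ of $M$ is \emph{$(S,\eps)$-tight} if
\[ \dim(SX/SX_0)\ \le\ (1+\eps)\dim(X/X_0) \]
for every subspace $X_0$ of $X$. In particular $\dim SX\le(1+\eps)\dim X$. For right modules we speak of \emph{right} tight subspaces.
\end{defn}

Let $K$ be a finitely generated extension of $k$. We call a $K$-bimodule \emph{finite} if it is finite-dimensional on the left. Its composition factors are then finitely generated fields of the same transcendence degree as $K$, so it is finite-dimensional on the right as well. The converse holds by symmetry.

For a subfield $K$ of $D$, let $C(K)$ be its centralizer in $D$ and let $K^c$ be the centre of $C(K)$. Then $K\subseteq K^c$ and $C(K^c)=C(K)$. We use two standard facts about a division ring $R$ with centre $Z(R)$.
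\begin{enumerate}
\item[(S1)] Every $R$-sub-bimodule of $R^q$ is spanned by vectors with entries in $Z(R)$.
\item[(S2)] Let $\Gamma$ be a finite field extension of $Z(R)$. Then $R\otimes_{Z(R)}\Gamma$ is simple artinian. If $\Gamma$ is a $Z(R)$-subalgebra of $M_m(R)$, then its centralizer in $M_m(R)$ has centre $\Gamma$, by the double centralizer theorem.
\end{enumerate}

\section{Basic properties}\label{sec: prop}

The first lemma is the linear form of Petridis's argument \cite{P,Le}.

\begin{lem}\label{lem: tight}
Let $S$ be a subframe of $R$ and let $M,M'$ be left $R$-modules.
\begin{enumerate}
\item A nonzero finite-dimensional subspace $W\subseteq M$ with $\dim SW\le(1+\eps)\dim W$ contains a nonzero $(S,\eps)$-tight subspace.
\item If $X\subseteq M$ is $(S,\eps)$-tight and $\phi_1,\ldots,\phi_q\colon M\to M'$ are $k[S]$-linear, then $\sum\phi_i(X)$ is $(S,\eps)$-tight.
\item If $X$ is $(S,\eps)$-tight and the elements of $S$ commute, then every $S^jX$ is $(S,\eps)$-tight and $\dim S^jX\le(1+\eps)^j\dim X$.
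\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a nonzero $X\subseteq W$ minimizing $\dim SX/\dim X$. For (2), let $X_0$ be a subspace of $\sum\phi_i(X)$, and put $X_i=X_{i-1}+\phi_i(X)$ and $N_i=X\cap\phi_i^{-1}(X_{i-1})$. Then $X_i/X_{i-1}\cong X/N_i$, and $SX_i/SX_{i-1}$ is a quotient of $SX/SN_i$. Thus $\dim(SX_i/SX_{i-1})\le(1+\eps)\dim(X_i/X_{i-1})$, and we sum over $i$. Part (3) follows from (2).
\end{proof}

\begin{lem}\label{lem: rank}
Let $K=k(x_1,\ldots,x_e)$ be purely transcendental, $e\ge1$. Put $U=k+\sum kx_i$ and $c_e=8\cdot e!$, and let $0<\eps\le1$.
\begin{enumerate}
\item If $X$ is a $(U,\eps)$-tight subspace of a left $K$-vector space, then $\dim_KKX\le c_e\eps^e\dim X$.
\item Each nonzero finite-dimensional $k$-subspace $X$ of a left $K$-vector space satisfies
\[ \dim UX-\dim X\ \ge\ c_e^{-1/e}(\dim X)^{1-1/e}.\]
\item If $E$ is a field and $X$ is a right $(U,\eps)$-tight subspace of an $(E,k[U])$-bimodule, then $\dim_EEXU^{j+1}\le(1+\eps)\dim_EEXU^j$ for all $j\ge0$.
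\end{enumerate}
\end{lem}

\begin{proof}
With $j=\lceil1/\eps\rceil$ we have $(j^e/e!)\dim_KKX\le\dim U^jX\le8\dim X$, which gives (1). If (2) failed, then $X$ would contain a nonzero $(U,\eps)$-tight subspace with $\eps<(c_e\dim X)^{-1/e}$, contrary to (1).

For (3) we may take $j=0$, by Lemma \ref{lem: tight}(3). We may also replace $E$ by a finitely generated subfield over which $X$ and $XU$ have the same ranks as before. Let $S$ be a subframe generating this field. For any finite-dimensional subspace $W$ of the bimodule, clearing denominators gives an $\ell$ with
\[ \dim S^i\cdot\dim_EEW\ \le\ \dim S^iW\ \le\ \dim S^{i+\ell}\cdot\dim_EEW \]
for all $i$. Since $\dim S^i$ is eventually a polynomial, $\dim S^iW/\dim S^i\to\dim_EEW$. By Lemma \ref{lem: tight}(2) we have $\dim S^iXU\le(1+\eps)\dim S^iX$, and we let $i\to\infty$.
\end{proof}

\begin{lem}\label{lem: exist}
Let $S$ be a subframe of $M_m(D)$. There is a constant $c$ such that, for all large $n$, the subspace $(V^n)^{\oplus m}$ of the column space $D^m$ contains a nonzero $(S,c\log n/n)$-tight subspace.
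\end{lem}

\begin{proof}
Choose $0\ne b\in A$ and $\ell$ with $bS\subseteq M_m(V^\ell)$. Then $\dim S(V^j)^{\oplus m}\le m\dim V^{j+\ell}$. Moreover,
\[ \sum_{j=1}^n\log\frac{\dim V^{j+\ell}}{\dim V^j}\ \le\ \ell\log\dim V^{n+\ell}\ =\ O(\log n). \]
Choose $j$ giving the smallest term and apply Lemma \ref{lem: tight}(1).
\end{proof}

The next result is a version of \cite[Theorem 1.1]{Bell2} and its proof for matrix rings. The case $m=1$ of part (1) gives \eqref{eq: small}, since a division ring that is finite-dimensional over a subfield is PI.

\begin{prop}\label{prop: plusone}
Let $\Delta$ be a division subalgebra of $M_m(D)$ such that $D^m$ is a simple $(\Delta,D)$-bimodule and $\dim_\Delta D^m=\infty$. Let $e\ge1$.
\begin{enumerate}
\item If $\Delta$ is a field with $\trdeg_k(\Delta)\ge e$, then $\GK(A)\ge e+1$.
\item If $\Delta$ is $L(t;\sigma)$ or $L(t;\partial)$ with $\trdeg_k(L)\ge e$, then $\GK(A)\ge e+2$.
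\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be spanned by $1$ and $e$ algebraically independent elements of $\Delta$ in case (1), or of $L$ in case (2). Put $(S,f)=(U,e)$ in the first case and $(S,f)=(U+kt,e+1)$ in the second. We claim that there is $c_0>0$ such that every nonzero $(S,\eps)$-tight subspace $W$ of $\Delta$, with $\eps\le1$, has $\dim W\ge c_0\eps^{-f}$.

In case (1) this is Lemma \ref{lem: rank}(1). In case (2), filter $\Delta$ by degree in $t$. Put $b_i=\dim\operatorname{gr}_iW$ and $\beta=\dim SW-\dim W\le\eps\dim W$. The space $\operatorname{gr}_i(SW)$ contains both $t\operatorname{gr}_{i-1}W$ and $U\operatorname{gr}_iW$. Hence $\beta\ge\sum_i\max(b_{i-1}-b_i,0)\ge\max_ib_i$, and Lemma \ref{lem: rank}(2) gives
\[ \beta\ \ge\ c_e^{-1/e}\sum_{b_i>0}b_i^{1-1/e}\ \ge\ (c_e\beta)^{-1/e}\dim W. \]
The claim follows.

Now take a nonzero $(S,\eps)$-tight $X\subseteq(V^n)^{\oplus m}$ with $\eps=O(\log n/n)$. The spaces $\Delta XV^j$ increase strictly. Indeed, a finite-dimensional $\Delta$-subspace stable under $V$ is mapped onto itself by each nonzero element of $A$, so it is stable under $D$. For each $j\ge1$, choose a $\Delta$-linear map $D^m\to\Delta$ vanishing on $XV^{j-1}$ but not on $XV^j$. The image of $XV^j$ is tight by Lemma \ref{lem: tight}(2), so $\dim(XV^j/XV^{j-1})\ge c_0\eps^{-f}$. Summing over $j\le n$ gives $m\dim V^{2n}\ge c_0n\eps^{-f}$, and therefore $\GK(A)\ge f+1$.
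\end{proof}

The last two lemmas of this section will let us recognize that $D$ is ruled.

\begin{lem}\label{lem: ruled}
Suppose that $Z=k$. Let $R$ be a simple Ore extension of a finitely generated field $L$ of transcendence degree $e\ge1$. If $\GK(A)<e+2$ and there is a homomorphism $R\to M_m(D)$, then $D$ is ruled over $L$.
\end{lem}

\begin{proof}
The $R$-torsion submodule of $D^m$ is a finite-dimensional right $D$-subspace, so it is killed by a nonzero element of $R$. It is zero because $R$ is simple. Thus nonzero elements of $R$ act invertibly, and the quotient division algebra $\Delta$ embeds in $M_m(D)$. After decreasing $m$, we may assume that $D^m$ is a simple $(\Delta,D)$-bimodule. By Proposition \ref{prop: plusone}(2), the space $D^m$ is finite-dimensional over $\Delta$ on the left, and hence so is $M_m(D)$. The row space is dual to $D^m$ and is therefore a simple $(D,\Delta)$-bimodule. The same proposition for $A^{\rm op}$ gives finiteness on the right.
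\end{proof}

\begin{lem}\label{lem: fg}
Let $L_1$ be a subfield of $M_m(D)$, let $t\in GL_m(D)$ satisfy $tL_1t^{-1}\subseteq L_1$, and let $U$ be a subframe of $L_1$. Then the spaces $t^jUt^{-j}$, $j\in\mathbb Z$, generate a finitely generated field.
\end{lem}

\begin{proof}
These spaces lie in the field $\bigcup_{j\ge0}t^{-j}L_1t^j$. Put $S=U+kt+kt^{-1}$ and $S_J=\sum_{|j|\le J}t^jUt^{-j}$. Lemma \ref{lem: exist} with $n=J^4$ gives a nonzero $(S,\eps)$-tight $W\subseteq (V^n)^{\oplus m}$ with $\eps=O(J^{-4}\log J)$. The function $y\mapsto\dim((yW+W)/W)$ is subadditive on products, so for large $J$
\[ \dim S_JW\ \le\ (1+O(J^2\eps))\dim W\ \le\ (1+1/J)\dim W. \]
By Lemma \ref{lem: tight}(1) and (3), $\dim (S_J)^J\le3\dim W$, and this is polynomially bounded in $J$. If the fields $k(S_j)$ increased strictly, we could choose $a_j\in S_j\setminus k(S_{j-1})$. The $2^J$ subproducts of $a_1\cdots a_J$ would then be linearly independent, a contradiction. So $k(S_j)=k(S_{j+1})$ for some $j$, and this field is stable under conjugation by $t^{\pm1}$.
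\end{proof}

\section{Estimates}\label{sec: estimates}

Until the proof of Theorem \ref{thm: main} at the end of Section \ref{sec: group}, we assume
\begin{equation}\label{eq: hyp}
Z=k,\qquad K=k(x_1,\ldots,x_e)\subseteq D,\qquad \trdeg_k(K)=e\ge2,\qquad \GK(A)<e+\tfrac32,
\end{equation}
and we put $U=k+\sum kx_i$. Our aim is to find finite $K$-sub-bimodules of $D$. The first lemma locates the finite-dimensional part of a slowly growing module and gives a polynomial of low degree that kills the rest. Its proof is modelled on the Bayer--Stillman regularity criterion \cite{BS}. We use the following case of Green's hyperplane restriction theorem \cite[Theorem 4.2.12]{BH}: if $Q$ is a standard graded commutative algebra over an infinite field, $\delta\ge1$, and $Q_\delta$ has dimension at most $\delta$, then $(Q/\ell Q)_\delta=0$ for a general linear form $\ell$.

\begin{lem}\label{lem: reg}
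Let $R=K[y_1,\ldots,y_e]$ be a polynomial ring, and let $N$ be an $R$-module presented by finitely many generators and by relations of degree at most one. Let $N_j$ be the $K$-span of the products of the generators with the monomials of degree at most $j$, and let $N_{\rm fin}$ be the largest submodule of finite $K$-dimension. Suppose that $\dim_K(N_\delta/N_{\delta-1})\le\delta$ for some $\delta\ge1$. Then:
\begin{enumerate}
\item $N_{\rm fin}\subseteq N_{2\delta}$;
\item $\psi N\subseteq N_{\rm fin}$ for some nonzero $\psi\in K[y_1,y_2]$ of degree at most $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The graded module $\operatorname{gr}N$ has a finite filtration whose factors are cyclic and generated in degree zero. Applying Green's theorem to the factors, we find a linear form $\ell$ with $N_j=N_{j-1}+\ell N_{j-1}$ for $j=\delta$, and hence for all $j\ge\delta$. The numbers $a_j=\dim_K(N_j/N_{j-1})$ are thus nonincreasing for $j\ge\delta$, and $a_i=a_{i+1}$ for some $i$ with $\delta\le i\le2\delta$. Write $N_i=N_{i-1}\oplus W$. Then $\ell$ is injective on $W$ and $N_{i+1}=N_i\oplus\ell W$.

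Let $N'$ be the quotient of $K[\ell]\otimes_KN_i$ by the $K[\ell]$-submodule generated by the elements $\ell\otimes w-1\otimes\ell w$ with $w\in N_{i-1}$. Then
\[ N'\ =\ N_{i-1}\oplus\bigoplus_{j\ge0}\ell^j\otimes W, \]
and we may regard $N_{i+1}$ as a subspace of $N'$. Each map $y_h\colon N_i\to N_{i+1}$ respects the relations defining $N'$, so it extends to a $K[\ell]$-endomorphism of $N'$. These endomorphisms commute on $N_{i-1}$, which generates $N'$ over $K[\ell]$. They make $N'$ an $R$-module in which the defining relations of $N$ hold. The resulting map $N\to N'$ is inverse to the natural map $N'\to N$. The displayed decomposition now shows that no element outside $N_{i-1}$ is $K[\ell]$-torsion. This proves (1), and it shows that $\dim_KN_j=a_ij+O(1)$.

For (2), take a filtration of $N$ with factors $R/\mathfrak p$, $\mathfrak p$ prime. These have Krull dimension at most one. For a factor of dimension one, the polynomials of degree at most $j$ span a subspace of dimension $b(\mathfrak p)j+O(1)$. Multiplicity is additive, so the numbers $b(\mathfrak p)$ of these factors sum to $a_i\le\delta$. It suffices to show that each such $\mathfrak p$ contains a nonzero element of $K[y_1,y_2]$ of degree at most $b(\mathfrak p)$. Indeed, the product $\psi$ of these elements kills the localization of $N$ at every nonmaximal prime.

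The prime $\mathfrak p\cap K[y_1,y_2]$ is nonzero. If it is generated by a polynomial of degree $b$, then the polynomials in $y_1,y_2$ of degree at most $j$ already span a subspace of dimension $bj+O(1)$, so $b\le b(\mathfrak p)$. Otherwise it is maximal, and the image of $y_1$ generates a field of some finite degree $b$ over $K$. The polynomials of degree at most $j$ span at least $j+1$ dimensions over this field. So again $b\le b(\mathfrak p)$, and we use the minimal polynomial of $y_1$.
\end{proof}

The second lemma says that a polynomial of low degree cannot kill much of an almost invariant subspace. Here it is essential that $Z=k$. For $\alpha\in\mathbb N^2$ we write $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}$.

\begin{lem}\label{lem: kernel}
Let $E\supseteq K$ be a subfield of $D$, and let $Y\subseteq D$ be a left $E$-subspace of finite dimension $r$ with $\dim_EYV\le(1+\theta)r$. Let $\delta\ge1$ and define $\pi(w)=\sum_{|\alpha|\le\delta}x^\alpha wc_\alpha$, where the $c_\alpha\in D$ are not all zero. Then for every integer $T\ge\delta$,
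\[ \dim_E(Y\cap\ker\pi)\ \le\ \delta(T+1)\left(\frac2{T^2}+\theta\right)r. \]
\end{lem}

\begin{proof}
Let $\rho=\binom{T+2}2$, and define $\phi\colon D\to D^\rho$ by $\phi(w)=(x^\alpha w)_{|\alpha|\le T}$. This map is injective, left $E$-linear and right $D$-linear. For a left $D$-subspace $Q$ of $D^\rho$, put $\nu_Y(Q)=\dim_E(\phi(Y)\cap Q)$. We first prove that
\begin{equation}\label{eq: slope}
\nu_Y(Q)\ \le\ (1/\rho+\theta)\,r\dim_DQ .
\end{equation}

For $\lambda\ge0$, let $g_Y(Q)=\nu_Y(Q)-\lambda\dim_DQ$. Since $g_Y(Q+Q')+g_Y(Q\cap Q')\ge g_Y(Q)+g_Y(Q')$, there is a largest subspace $Q_\lambda(Y)$ at which $g_Y$ attains its maximum. As a function of $\lambda$, this maximum is continuous and piecewise linear, equals $r$ at $0$, is eventually zero, and has slope $-\dim_DQ_\lambda(Y)$ at all but finitely many points. Hence
\[ \int_0^\infty\dim_DQ_\lambda(Y)\,d\lambda\ =\ \dim_EY. \]
If $Y\subseteq Y'$, $Q=Q_\lambda(Y)$ and $Q'=Q_\lambda(Y')$, then
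\[ g_{Y'}(Q+Q')-g_{Y'}(Q')\ \ge\ g_{Y'}(Q)-g_{Y'}(Q\cap Q')\ \ge\ g_Y(Q)-g_Y(Q\cap Q')\ \ge\ 0, \]
so $Q\subseteq Q'$. It follows that $Q_\lambda(Y)=Q_\lambda(YV)$ for all $\lambda$ outside a set of measure at most $\theta r$. For these $\lambda$ and for $0\ne v\in V$, we have $Q_\lambda(Y)v=Q_\lambda(Yv)\subseteq Q_\lambda(Y)$. Thus $Q_\lambda(Y)$ is a $D$-sub-bimodule of $D^\rho$.

On the other hand, suppose that $Q\neq0$ and $r/\rho<\lambda<\nu_Y(Q)/\dim_DQ$. Then $Q_\lambda(Y)$ is proper and contains some $\phi(w)\ne0$. The entries of $\phi(w)$ are linearly independent over $Z=k$, so by (S1) the space $Q_\lambda(Y)$ is not a sub-bimodule. This interval of values of $\lambda$ therefore has length at most $\theta r$, which proves \eqref{eq: slope}.

Now let $Q$ be the common kernel of the left $D$-linear forms $(u_\alpha)\mapsto\sum_\alpha u_{\alpha+\beta}c_\alpha$, where $|\beta|\le T-\delta$. These forms are independent, because a polynomial ring over $D$ is a domain. Hence $\dim_DQ=\binom{T+2}2-\binom{T-\delta+2}2\le\delta(T+1)$. Since $\phi(\ker\pi)\subseteq Q$, the lemma follows from \eqref{eq: slope}.
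\end{proof}

We now combine the two lemmas.

\begin{thm}\label{thm: folner}
Assume \eqref{eq: hyp}. There is $\gamma>0$ with the following property. Given a subfield $E\supseteq K$ of $D$ and a subframe $S$ of $D$, for all large $n$ there is a nonzero $K$-sub-bimodule $F$ of $D$, of dimension at most $n^2$ over $K$ on each side, such that
\[ \dim_EEFS\ \le\ (1+n^{-\gamma})\dim_EEF. \]
\end{thm}

\begin{proof}
Choose $d>\GK(A)$ and $0<\eta<1/4$ with $d-(e+1)(1-\eta)<1/2-\eta$. We may assume that $V\subseteq S$. Put
\[ s=\lfloor n^{1-\eta}\rfloor,\qquad\delta=\lfloor n^{1/2-\eta}\rfloor. \]
By Lemma \ref{lem: exist} and its mirror image, $V^s$ contains a nonzero left $(U,\eps)$-tight subspace $X$ and a nonzero right $(U,\eps)$-tight subspace $X'$, where $\eps=c\log n/s$ for a constant $c$. Let $B=c_e\eps^e(4n)^d$. For large $n$ we have
\begin{equation}\label{eq: sizes}
\eps\delta=O(n^{-1/2}\log n),\qquad(1+\eps)^{2\delta}\le3,\qquad3\eps B\le\delta,\qquad3B\le n^2.
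\end{equation}

\emph{Step 1: an almost invariant subspace.} Let $r_j=\dim_EEXV^j$. Since $XV^j$ is left tight, Lemma \ref{lem: rank}(1) gives $1\le r_j\le B$ for $j\le3n$. Choose $0\ne b\in A$ and $\ell$ with $Sb\subseteq V^\ell$. The sums of $\log(r_{j+\ell}/r_j)$ and of $\log(r_j/r_{j-s})$ over $n<j\le2n$ are at most $\ell\log B$ and $s\log B$ respectively. Fix a $j$ in this range for which both terms are at most three times their averages. Put $Y=EXV^j$ and $r=r_j$. Then
\begin{equation}\label{eq: Y}
\dim_EYS\le(1+O(n^{-1}\log n))r,\qquad r_{j-s}\ge(1-O(n^{-\eta}\log n))r.
\end{equation}
Let $P=XV^{j-s}X'\subseteq V^{3n}$. By Lemma \ref{lem: tight}(2), $P$ is $(U,\eps)$-tight on both sides. Moreover $EP\subseteq Y$, and $\dim_EEP\ge r_{j-s}$ because $EP$ contains a right translate of $EXV^{j-s}$.

\emph{Step 2: the bimodule.} Let $M$ be the quotient of $k[U]\otimes P\otimes k[U]$ by the sub-bimodule generated by the kernels of the multiplication maps $U\otimes P\otimes1\to D$ and $1\otimes P\otimes U\to D$. Taking tensor products over $k[U]$, put
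\[ N=K\otimes M,\qquad N'=M\otimes K,\qquad\widetilde M=K\otimes M\otimes K. \]
Each of these maps to $D$. In each, the subspaces $UP$ and $PU$ map isomorphically onto the corresponding subspaces of $D$, so $P$ remains tight on both sides.

Regard $N$ as a module over $K[y_1,\ldots,y_e]$, with $K$ acting on the left and $y_i$ acting as right multiplication by $x_i$. It is generated by a basis of $P$, with relations of degree at most one. By Lemma \ref{lem: rank}(1) and (3),
\[ \dim_K(N_\delta/N_{\delta-1})\ \le\ \eps(1+\eps)^{\delta-1}B\ \le\ \delta. \]
Thus Lemma \ref{lem: reg} applies to $N$, and with the sides exchanged it applies to $N'$.

The module $\widetilde M$ is a localization of $N$. The localization of $N_{\rm fin}$ is a quotient of $N_{\rm fin}$. The module $N/N_{\rm fin}$ has no maximal ideal of $K[y_1,\ldots,y_e]$ as an associated prime, and so neither does its localization. Hence the image of $N_{\rm fin}$ is the largest finite sub-bimodule of $\widetilde M$. By symmetry, it is also the image of $N'_{\rm fin}$. Let $F$ be its image in $D$.

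Lemma \ref{lem: reg}(1) gives $F\subseteq KPU^{2\delta}\cap U^{2\delta}PK$. By Lemma \ref{lem: rank} and \eqref{eq: sizes}, $F$ has dimension at most $n^2$ on each side. Lemma \ref{lem: reg}(2), applied to $N'$, gives elements $c_\alpha\in K$, not all zero, such that the map $\pi(w)=\sum_{|\alpha|\le\delta}x^\alpha wc_\alpha$ sends $P$ into $F$.

\emph{Step 3: comparison with $Y$.} The map $\pi$ is left $E$-linear, so $\pi(EP)\subseteq EF$. Lemma \ref{lem: kernel} with $T=\lceil\sqrt n\rceil$ and $\theta=O(n^{-1}\log n)$ shows that $Y\cap\ker\pi$ has dimension $O(n^{-\eta}\log n)r$. Therefore
\[ \dim_EEF\ \ge\ (1-O(n^{-\eta}\log n))r, \]
and in particular $F\ne0$. In the other direction, $EF\subseteq Y+EPU^{2\delta}$. By Lemma \ref{lem: rank}(3), $Y$ has codimension $O(\eps\delta)r$ in this space. Hence
\[ \dim_EEFS\ \le\ \dim_EYS+O(\eps\delta)\,r\dim S\ \le\ (1+O(n^{-1/2}\log n))r. \]
The theorem follows with $\gamma=\eta/2$.
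\end{proof}

\begin{cor}\label{cor: gen}
Assume \eqref{eq: hyp}. Then $D$ is generated as a division algebra by a finite $K$-sub-bimodule.
\end{cor}

\begin{proof}
Take $E=K$ and $S=V$ in Theorem \ref{thm: folner}. Then $\dim_KFV<2\dim_KF$, so $Fv\cap F\ne0$ for each nonzero $v\in V$.
\end{proof}

\section{Construction of the ruling}\label{sec: group}

We continue to assume \eqref{eq: hyp}. Finite bimodules over a field are governed by embeddings of that field in its algebraic closure, as in the theory of Galois orders \cite{FO}. We shall show that the embeddings arising from $D$ come from a locally compact group whose compactly generated open subgroups have polynomial growth.

Since $D$ is not finite-dimensional over its centre, it is not PI, and so it is infinite-dimensional over every subfield. By Proposition \ref{prop: plusone}(1), every subfield of $D$ has transcendence degree at most $e$. From now on we put $E=K^c$. This is an algebraic extension of $K$, which we do not know to be finite. Let $\Omega$ be an algebraic closure of $E$, with inclusion $\iota\colon E\to\Omega$.

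For a field $L$, an \emph{$L$-representation} is a $(D,L)$-bimodule of finite dimension over $D$. If $K_0$ is a subfield of $D$, then $D$ is a simple $K_0$-representation whose endomorphisms are the right multiplications by elements of $C(K_0)$. An $L$-representation is \emph{standard along} an embedding $K_0\to L$ if its restriction along this embedding is a direct sum of copies of $D$.

\begin{lem}\label{lem: rep}
\begin{enumerate}
\item The restriction of a simple $L$-representation to a subfield is a direct sum of copies of one simple representation.
\item Let $K_0=K_0^c$ be a subfield of $D$ and let $\Gamma$ be a finite extension of $K_0$. Up to isomorphism there is exactly one simple $\Gamma$-representation that is standard over $K_0$, and $D\otimes_{K_0}\Gamma$ is a direct sum of copies of it.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the restriction has a simple subrepresentation $N$, and it is the sum of the translates $Na$ with $a\in L$. For (2), the functor $N\mapsto\{v\in N: av=va\text{ for all }a\in K_0\}$ is an equivalence from standard $K_0$-representations to finite-dimensional left $C(K_0)$-spaces. It identifies the $\Gamma$-representations that are standard over $K_0$ with the finitely generated modules over $C(K_0)\otimes_{K_0}\Gamma$. This ring is simple artinian by (S2).
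\end{proof}

For a finite extension $\Gamma$ of $E$, we write $\cS_\Gamma$ for the simple $\Gamma$-representation that is standard over $E$.

Call two embeddings $\alpha,\beta\colon E\to\Omega$ \emph{equivalent} if there are a field $\Gamma\subseteq\Omega$, finite over both $\alpha E$ and $\beta E$, and a simple $\Gamma$-representation that is standard along both $\alpha$ and $\beta$. By Lemma \ref{lem: rep}, if this holds for one $\Gamma$ then it holds for every $\Gamma$ that is finite over both fields. So we have an equivalence relation, and $\Aut(\Omega/k)$ preserves it. Let $G\subseteq\Aut(\Omega/k)$ be the stabilizer of the class of $\iota$, and let $H=\Aut(\Omega/E)\subseteq G$. Every embedding $E\to\Omega$ extends to an automorphism of $\Omega$, so the class of $\iota$ is $G\iota\cong G/H$.

If $g\in G$ fixes $K$ pointwise, then $g\in H$. To see this, let $\Gamma=E\cdot gE$. Any two $K$-isomorphisms $\cS_\Gamma\cong D^m$ differ by an element of $GL_m(C(K))$. For $a\in E$, both $a$ and $g(a)$ therefore act as the scalar matrix $a$, so $g(a)=a$. This has two consequences. First, $H$ is open in $G$ for the topology of pointwise convergence on $\Omega$. As $H$ is profinite, $G$ is a totally disconnected locally compact group. Second,
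\begin{equation}\label{eq: power}
\text{if $g\in G$ fixes a transcendence basis of $\Omega/k$, then a positive power of $g$ lies in $H$.}
\end{equation}

\begin{lem}\label{lem: extend}
Let $K_0$ be a subfield of finite index in $K$, let $j\colon K_0\to\Omega$ be an embedding, and let $\Gamma=E\cdot j(K_0)$. Suppose that $\cS_\Gamma$ is standard along $j$. Then $j$ extends to an embedding $j'\colon K_0^c\to\Gamma$ such that $\Gamma$ is finite over $j'(K_0^c)$ and every map of $K_0$-representations $\cS_\Gamma\to D$ is $K_0^c$-linear. In particular, $\cS_\Gamma$ is standard along $j'$.
\end{lem}

\begin{proof}
The field $\Gamma_0=K\cdot j(K_0)$ is finite over both $K$ and $j(K_0)$. Let $R$ be the endomorphism ring of $\cS_\Gamma$ as a $\Gamma_0$-representation, with endomorphisms written on the right. The endomorphism ring over $K$ is $M_m(C(K))$, with centre $E$, and $R$ is the centralizer in it of $E\Gamma_0=\Gamma$. By (S2), the centre of $R$ is $\Gamma$.

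The endomorphism ring over $j(K_0)$ is isomorphic to $M_m(C(K_0))$. Its centre is the image of an embedding $j'$ of $K_0^c$ extending $j$. This image commutes with $\Gamma_0$ and with $R$, so it lies in the centre $\Gamma$ of $R$. Now $R$ is the centralizer of the field $j'(K_0^c)\Gamma_0$, and (S2) gives $\Gamma=j'(K_0^c)\Gamma_0$. Finally, maps of $K_0$-representations $D^m\to D$ have entries in $C(K_0)$, so they commute with $K_0^c$.
\end{proof}

For an $E$-bimodule $M$ with $\dim_EM<\infty$, the space $\Omega\otimes_EM$ is the direct sum of its generalized eigenspaces for the right action of $E$. These are indexed by embeddings $E\to\Omega$, and we call those that occur the \emph{eigenvalues} of $M$.

\begin{lem}\label{lem: eigen}
Let $F$ be a finite $K$-sub-bimodule of $D$. Then $EF=FE$, and every eigenvalue of this $E$-bimodule lies in $G\iota$.
\end{lem}

\begin{proof}
In characteristic zero let $K_0=K$. In characteristic $p$ let $K_0=k(x_1^{p^h},\ldots,x_e^{p^h})$, with $h$ so large that the right multiplications by the $x_i^{p^h}$ on $EF$ satisfy separable polynomials over $E$. In that case $EF$ is a semisimple $E\otimes K_0$-module. In both cases, (S2) applied in $C(K_0)$ gives $E=K_0^cK$.

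As an $E\otimes K_0$-module, $EF$ is a finite sum of cyclic modules $Rz$ for which $R=(E\otimes K_0)/\operatorname{Ann}(z)$ is a local algebra of finite dimension over $E$. In characteristic $p$, each $R$ is a field. Fix one summand. Let $j\colon K_0\to R$ be the right action, and let $\Gamma$ be the residue field of $R$, embedded in $\Omega$ over $E$ in any way. The map
\[ \phi\colon D\otimes_ER\to D,\qquad w\otimes\xi\mapsto w(\xi z), \]
is a nonzero map of $K_0$-representations, where $K_0$ acts on the source through $j$. As a $(D,R)$-bimodule, the source has a filtration with all factors isomorphic to $\cS_\Gamma$. So $\cS_\Gamma$ is standard along $j$ by Lemma \ref{lem: rep}(1), and Lemma \ref{lem: extend} provides $j'\colon K_0^c\to\Gamma$.

In characteristic $p$, the source is a direct sum of copies of $\cS_\Gamma$, so $\phi$ is $K_0^c$-linear. In characteristic zero, $E/K$ is separable algebraic, so $j'$ lifts to an embedding $E\to R$ extending $j$. The ring $E\otimes_KE$ acts, through the source and the target, on the space of maps of $K$-representations $D\otimes_ER\to D$. The kernel $I$ of $E\otimes_KE\to E$ kills all such maps from $\cS_\Gamma$ to $D$, so it acts nilpotently on this space. Separability gives $I=I^2$, and again $\phi$ is $K_0^c$-linear.

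Thus $Rz$ is stable under right multiplication by $K_0^c$, which acts through $j'$. Hence $EF$ is stable under right multiplication by $K_0^cK=E$. By symmetry, $EF=EFE=FE$.

Let $\chi$ be an eigenvalue. Its restriction to $K_0^c$ equals $j'$ for one of the summands and one of the embeddings of $\Gamma$ in $\Omega$. Since $E$ is finite over $K_0^c$, the field $\Gamma'=\Gamma\cdot\chi E$ is finite over both $E$ and $\chi E$. The restriction of $\cS_{\Gamma'}$ along $\chi$ is a semisimple $E$-representation that is standard over $K_0^c$. By Lemma \ref{lem: rep}(2), applied to $K_0^c\subseteq E$, it is a sum of copies of $D$. So $\chi$ is equivalent to $\iota$.
\end{proof}

We next turn Theorem \ref{thm: folner} into a growth estimate for $G$. The last step is the averaging argument of \cite{CS}. Let $\mu$ be the left Haar measure on $G$ with $\mu(H)=1$.

\begin{prop}\label{prop: growth}
Let $s_1,\ldots,s_q\in G$ and put $\Sigma=H\{1,s_1^{\pm1},\ldots,s_q^{\pm1}\}H$. Then $\mu(\Sigma^j)$ and $\max_{g\in\Sigma^j}[E\cdot gE:E]$ are bounded by polynomials in $j$.
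\end{prop}

\begin{proof}
The group $G$ acts isometrically on $L^1(G)$ by $(\rho(s)f)(g)=\kappa(s)f(gs)$, where $\kappa(s)=1/\mu(sHs^{-1})$ is the modular homomorphism.

Fix $s=s_l$, and let $\Gamma=E\cdot sE$. Write $a=[\Gamma:E]=a_0a_1$ and $b=[\Gamma:sE]=b_0b_1$, where $a_0,b_0$ are the separable degrees and $a_1,b_1$ are the inseparable degrees. Then $\Aut(\Omega/\Gamma)$ has measure $1/a_0$, and $\kappa(s)=a_0/b_0$. Since $s\in G$, both $D\otimes_{E,\iota}\Gamma$ and $D\otimes_{E,s}\Gamma$ are sums of copies of $\cS_\Gamma$. Comparing dimensions gives an isomorphism of $\Gamma$-representations
\[ (D\otimes_{E,\iota}\Gamma)^b\ \cong\ (D\otimes_{E,s}\Gamma)^a. \]
In terms of bases of $\Gamma$ over $E$ and over $sE$, it is right multiplication by a matrix $\Theta_l\in GL_{ab}(D)$.

Let $S$ be a subframe containing the entries of all the $\Theta_l$. For large $n$, take $F$ as in Theorem \ref{thm: folner} and put $M=EF$. Let $f(g)$ be the dimension of the generalized eigenspace of $\Omega\otimes_EM$ for $g\iota$. By Lemma \ref{lem: eigen}, $f$ is a nonzero, integer-valued, right $H$-invariant function on $G$ with $\|f\|_1=\dim_EM\le n^2$.

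Inside $(D\otimes_{E,s}\Gamma)^a=D^{ab}$, consider $(M\otimes_{E,s}\Gamma)^a$ and the image of $(M\otimes_{E,\iota}\Gamma)^b$. These are $(E,\Gamma)$-bimodules of left dimension $ab\|f\|_1$, and both lie in $(MS)^{ab}$. Their intersection thus has codimension at most $ab\,n^{-\gamma}\|f\|_1$ in each. After tensoring with $\Omega$, their generalized eigenspaces for the embedding $g|_\Gamma$ have dimensions $ab_1f(gs)$ and $ba_1f(g)$ respectively. Hence
\[ \sum_{g\in G/\Aut(\Omega/\Gamma)}|ab_1f(gs)-ba_1f(g)|\ \le\ 2ab\,n^{-\gamma}\|f\|_1. \]
Dividing by $ab$ gives $\|\rho(s)f-f\|_1\le2n^{-\gamma}\|f\|_1$. With $j=\lfloor n^\gamma/4\rfloor$ we conclude that
\begin{equation}\label{eq: inv}
\|\rho(g)f-f\|_1\ \le\ \tfrac12\|f\|_1\qquad\text{for all }g\in\Sigma^j.
\end{equation}

Suppose that $\kappa(s)>1$ for some $s\in\Sigma$. For large $n$, every nonzero value of $\rho(s^j)f$ exceeds $4n^2\ge4\max f$, which contradicts \eqref{eq: inv}. As $\Sigma$ is symmetric, $\kappa=1$ on $\Sigma$. Since $f$ is integer-valued, \eqref{eq: inv} now gives, for $g\in\Sigma^j$,
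\[ \int f(h)f(hg)\,d\mu(h)\ \ge\ \int\min(f(h),f(hg))\,d\mu(h)\ \ge\ \tfrac12\|f\|_1. \]
The integral of the left side over all $g\in G$ is $\|f\|_1^2$. Therefore $\mu(\Sigma^j)\le2n^2$.

Moreover, for each $g\in\Sigma^j$ there is an $h$ with $f(h)f(hg)>0$. The fields $E\cdot hE$ and $E\cdot hgE$ are then composition factors of $M=EF=FE$, so they have dimension at most $n^2$ on each side. Thus
\[ [E\cdot gE:E]\ =\ [hE\cdot hgE:hE]\ \le\ [E\cdot hgE:E]\,[E\cdot hE:hE]\ \le\ n^4. \]
These bounds hold for all large $n$, and the proposition follows.
\end{proof}

We use two results on groups. Losert \cite{Lo} proved that a compactly generated locally compact group of polynomial growth has a compact normal subgroup whose quotient is a Lie group. For a totally disconnected group the quotient is discrete, so the subgroup is open. Gromov \cite{Gro} proved that a finitely generated group of polynomial growth is virtually nilpotent. If such a group is infinite, it therefore has an element of infinite order.

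\begin{thm}\label{thm: central}
Assume \eqref{eq: hyp}. Then $D$ is ruled over a field of transcendence degree $e$.
\end{thm}

\begin{proof}
By Corollary \ref{cor: gen}, some finite $K$-bimodule $F_0$ generates $D$. Write the eigenvalues of $EF_0$ as $s_1\iota,\ldots,s_q\iota$ with $s_l\in G$, and let $G_1$ be the open subgroup generated by $H$ and the $s_l$. By Lemma \ref{lem: ruled}, it is enough to map a simple Ore extension of a finitely generated field of transcendence degree $e$ to some $M_m(D)$.

\emph{Case 1: $G_1$ is compact.} The $G_1$-orbits in $\Omega$ are finite, so the fixed field of $G_1$ has transcendence degree $e$. Its elements are fixed by $H$, so they are purely inseparable over $E$. Hence $G_1$ fixes some algebraically independent $u_1,\ldots,u_e\in E$. Right multiplication by $u_i$ on $\Omega\otimes_EEF_0$ has the single eigenvalue $u_i$, so $\ad u_i$ is nilpotent on $EF_0$. In characteristic $p$, some $u_1^{p^h}$ would then commute with $F_0$ and be central, which is impossible. So the characteristic is zero.

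The commuting nilpotent operators $\ad u_i$ are not all zero on $EF_0$. Thus there is $t\in D$ such that the elements $c_i=[t,u_i]$ lie in $C_0=C(k(u_1,\ldots,u_e))$ and are not all zero. The vectors $([t,u_i])_i$ with $t\in D$ that lie in $C_0^e$ form a $C_0$-sub-bimodule. By (S1), we may therefore choose $t$ so that the $c_i$ lie in the centre of $C_0$. The Jacobi identity then shows that $\ad t$ preserves $C_0$, and hence its centre.

Let $L=k(u_1,\ldots,u_e,c_1,\ldots,c_e)$. As a subfield of $D$ it has transcendence degree at most $e$, so it is finite and separable over $k(u_1,\ldots,u_e)$. The derivation $\ad t$ maps the latter field into $L$, and so it restricts to a nonzero derivation $\partial$ of $L$. This gives a homomorphism $L[t;\partial]\to D$.

\emph{Case 2: $G_1$ is not compact.} By Proposition \ref{prop: growth} and the theorems of Losert and Gromov, $G_1$ has a compact open normal subgroup $N$ and an element $\sigma$ of infinite order modulo $N$. We first find a field $L_1\subseteq\Omega$ with
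\begin{equation}\label{eq: L1}
\trdeg_k(L_1)=e,\qquad\sigma L_1\subseteq L_1,\qquad[L_1E:E]<\infty.
\end{equation}
Choose a finite extension $\Gamma_0$ of $E$ with $\Aut(\Omega/\Gamma_0)\subseteq N$. It has finitely many $N$-translates, and their compositum $\Gamma_1$ is finite over $E$. The group $N$ acts on $\Gamma_1$ through a finite quotient. Its fixed field $L_0$ has finite index in $\Gamma_1$, and $\Aut(\Omega/L_0)=N$. Since $\sigma$ normalizes $N$, every element of $\sigma^iL_0$ is purely inseparable over $L_0$. In characteristic zero we may take $L_1=L_0$.

In characteristic $p$, put $p^{h(j)}=\max_{0\le i\le j}[L_0\cdot\sigma^iL_0:L_0]$. This is polynomially bounded in $j$ by Proposition \ref{prop: growth}, because
\[ [L_0\cdot\sigma^iL_0:L_0]\ \le\ [\Gamma_1:L_0]\,[\Gamma_1:E]\,[E\cdot\sigma^iE:E]. \]
Let $u=(u_1,\ldots,u_e)$ be a transcendence basis of $L_0/k$. Choose a subfield $k_0$ of $k$, finitely generated over $\mathbb F_p$, such that the $\sigma(u_i)$ are algebraic over $k_0(u)$. The algebraic closure $\Omega_0$ of $k_0(u)$ in $\Omega$ satisfies $\sigma\Omega_0\subseteq\Omega_0$. Let $\Lambda=L_0\cap\Omega_0$; this field need not contain $k$. It has finite transcendence degree $\tau$ over $\mathbb F_p$, so $[\Lambda^{1/p^h}:\Lambda]\le p^{\tau h}$ for all $h$. The compositum $\Lambda_j=\Lambda\cdot\sigma\Lambda\cdots\sigma^j\Lambda$ lies in $\Lambda^{1/p^{h(j)}}$, so its degree over $\Lambda$ is polynomially bounded. A strictly increasing chain would have degrees at least $2^j$. Hence $\Lambda_j=\Lambda_{j+1}$ for some $j$, and $L_1=k\Lambda_j$ satisfies \eqref{eq: L1}.

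Now put $\Gamma=L_1E$ and $\Gamma'=\Gamma\cdot\sigma\Gamma$. As $L_1$-representations, $\cS_\Gamma$ and $\cS_{\Gamma'}$ are sums of copies of one simple representation $\mathcal N$. Since $\sigma\in G$, the restriction of $\cS_{\Gamma'}$ along $\sigma\colon\Gamma\to\Gamma'$ is standard over $E$, so it is a sum of copies of $\cS_\Gamma$. The restriction of $\mathcal N$ along $\sigma\colon L_1\to L_1$ is therefore a sum of copies of $\mathcal N$, and by dimension it is isomorphic to $\mathcal N$. Choosing a $D$-basis of $\mathcal N$, we obtain an embedding $L_1\subseteq M_m(D)$ and an element $t\in GL_m(D)$ with $tat^{-1}=\sigma(a)$ for $a\in L_1$.

By Lemma \ref{lem: fg}, the conjugates of a transcendence basis of $L_1$ by the powers of $t$ generate a finitely generated field $L$. It has transcendence degree $e$ and is normalized by $t$. If conjugation by $t$ had finite order on $L$, then by \eqref{eq: power} a positive power of $\sigma$ would lie in $H$, and a further power would lie in $N$. So conjugation by $t$ is an automorphism $\sigma'$ of $L$ of infinite order, and we have a homomorphism $L[t^{\pm1};\sigma']\to M_m(D)$.
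\end{proof}

It remains to remove the assumption $Z=k$, which we do as in \cite{SZ}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $z_1,\ldots,z_q\in Z$ be algebraically independent over $k$. Choose $\ell$ and $0\ne b\in V^\ell$ with all $bz_i\in V^\ell$. Then $V^{(\ell+1)n}$ contains $b^nz^\alpha V^n$ for every monomial $z^\alpha$ of degree at most $n$, so
\[ \dim V^{(\ell+1)n}\ \ge\ \binom{n+q}q\dim_ZZV^n. \]
Thus $\trdeg_k(Z)$ is finite. Taking $q=\trdeg_k(Z)$, we find that the $Z$-algebra $ZA$, whose quotient division algebra is $D$, satisfies $\GK_Z(ZA)\le\GK(A)-q$.

Suppose that (1) and (2) both fail, and let $e$ be the transcendence degree over $Z$ of the field generated by $Z$ and $K$. Then $\GK(K)\le q+e$, so $e\ge2$ and $D$ is not PI. Proposition \ref{prop: plusone}(1), applied over $Z$, gives
\[ \GK(K)\ \le\ q+e\ \le\ \GK(A)-1\ <\ \GK(K)+\tfrac12. \]
Since $\GK(K)$ is an integer, it equals $q+e$. Hence $\GK_Z(ZA)<e+3/2$. Theorem \ref{thm: central}, applied to $ZA$ over the field $Z$, now gives (3).
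\end{proof}

\section{Concluding remarks and questions}

The constant $3/2$ in Theorem \ref{thm: main} cannot be replaced by any number larger than $2$. Let $A$ be the second Weyl algebra in characteristic zero and let $K=k[x_1,x_2]$. Then $\GK(K)=\GK(A)-2$ and $Z=k$. If $D$ were ruled over a field of transcendence degree two, then some $M_m(D)$ would be stratiform of length three and also of length four. This is impossible, since Schofield \cite{Sc} showed that stratiform length is an invariant. So the constant $2$ that we obtain for domains of integer GK dimension is best possible.

We have not been able to prove Theorem \ref{thm: main} with $2$ in place of $3/2$ in general, and we ask whether it holds. The question concerns only domains whose GK dimension has fractional part at least $1/2$. The loss occurs when Lemma \ref{lem: kernel} is applied, since it is useful only for polynomials of degree smaller than about $\sqrt n$.

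When alternative (2) holds and (1) fails, $ZA$ has GK dimension less than $5/2$ over $Z$, and our methods give no further information. This case includes the function fields of noncommutative surfaces, whose classification is the subject of Artin's conjecture \cite{Ar}. Finally, the commutativity of $K$ is used throughout, and we make no claim about Zhang's conjecture on chains of arbitrary division subalgebras \cite[Conjecture 8.4]{Z}.

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin. Some problems on three-dimensional graded domains. In \emph{Representation theory and algebraic geometry}, London Math. Soc. Lecture Note Ser. 238, pp. 1--19. Cambridge Univ. Press, 1997.

\bibitem{Bav} V. Bavula. Gelfand-Kirillov dimension of commutative subalgebras of simple infinite dimensional algebras and their quotient division algebras. arXiv:math/0401263.

\bibitem{BS} D. Bayer and M. Stillman. A criterion for detecting $m$-regularity. \emph{Invent. Math.} {\bf 87} (1987), 1--11.

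\bibitem{Bell1} J. P. Bell. Division algebras of Gelfand-Kirillov transcendence degree 2. \emph{Israel J. Math.} {\bf 171} (2009), 51--60.

\bibitem{Bell2} J. P. Bell. Transcendence degree of division algebras. arXiv:1002.4915.

\bibitem{BR} J. P. Bell and D. Rogalski. $\mathbb Z$-graded simple rings. arXiv:1310.5406.

\bibitem{BH} W. Bruns and J. Herzog. \emph{Cohen-Macaulay rings}, revised edition. Cambridge Univ. Press, 1998.

\bibitem{CS} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} {\bf 9} (1993), 293--314.

\bibitem{FO} V. Futorny and S. Ovsienko. Galois orders in skew monoid rings. \emph{J. Algebra} {\bf 324} (2010), 598--630.

\bibitem{Gro} M. Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IHES} {\bf 53} (1981), 53--78.

\bibitem{HN} G. Harder and M. S. Narasimhan. On the cohomology groups of moduli spaces of vector bundles on curves. \emph{Math. Ann.} {\bf 212} (1975), 215--248.

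\bibitem{KL} G. Krause and T. Lenagan. \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised edition. Amer. Math. Soc., Providence, 2000.

\bibitem{Le} C. Lecouvey. Pl\"unnecke and Kneser type theorems for dimension estimates. arXiv:1109.0134.

\bibitem{Lo} V. Losert. On the structure of groups with polynomial growth. \emph{Math. Z.} {\bf 195} (1987), 109--117.

\bibitem{P} G. Petridis. New proofs of Pl\"unnecke-type estimates for product sets in groups. \emph{Combinatorica} {\bf 32} (2012), 721--733.

\bibitem{Sc} A. H. Schofield. Stratiform simple artinian rings. \emph{Proc. London Math. Soc.} {\bf 53} (1986), 267--287.

\bibitem{SZ} S. P. Smith and J. J. Zhang. A remark on Gelfand-Kirillov dimension. \emph{Proc. Amer. Math. Soc.} {\bf 126} (1998), 349--352.

\bibitem{Z} J. J. Zhang. On lower transcendence degree. \emph{Adv. Math.} {\bf 139} (1998), 157--193.

\end{thebibliography}
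\end{document}
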